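\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\coex}{\mathrm{coex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large The optimal rate in the Mubayi--Zhao conjecture\\ on codegree Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
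\maketitle

\begin{abstract}
Let $\gamma(\cF)$ be the codegree Tur\'an density of a family $\cF$ of $k$-graphs, and let $\cF[m]$ consist of the members of $\cF$ with at most $m$ vertices. Mubayi and Zhao conjectured that, for $k\ge3$, every $\alpha\in[0,1)$ is the density of a family whose finite subfamilies all have larger density. The last case of this conjecture was recently proved by Gao, Pikhurko, Rong and Sun.

We determine how fast the finite subfamilies can approach $\alpha$. For all $k\ge3$, $\alpha\in(0,1)$ and $c<1$, we construct a family $\cF$ with $\gamma(\cF)=\alpha$ and
\[
0<\gamma(\cF[m])-\alpha\le 2^{-2^{c\binom mk}}
\]
for all large $m$. For almost every $\alpha$ the condition $c<1$ is best possible, and for $\alpha=0$ the statement is false.

We also show that a rational number with denominator $D$, bounded away from $0$ and $1$, is the density of a family of $k$-graphs on $(1+o(1))(k!\log_2\log_2D)^{1/k}$ vertices. This is asymptotically optimal for almost all fractions.
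\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. The \emph{neighbourhood} $N_H(e)$ of a $(k-1)$-set $e$ consists of the vertices that extend $e$ to an edge. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least size of such a neighbourhood. Given a family $\cF$ of finite $k$-graphs, each with at least one edge, write $\coex(n,\cF)$ for the largest minimum codegree of an $n$-vertex $k$-graph with no subgraph in $\cF$. Mubayi and Zhao~\cite{MZ07} showed that the \emph{codegree Tur\'an density}
\[
\gamma(\cF):=\lim_{n\to\infty}\frac{\coex(n,\cF)}n
\]
always exists. They proved that its values are dense in $[0,1)$ when $k\ge3$, and they made the following conjecture.

\begin{conjecture}[Mubayi--Zhao~\cite{MZ07}]\label{conj:MZ}
Let $k\ge3$ and $\alpha\in[0,1)$. Some infinite family $\cF$ of $k$-graphs has $\gamma(\cF)=\alpha$, while each of its finite subfamilies has density greater than $\alpha$.
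\end{conjecture}

Li and Liu~\cite{LiLiu} proved that every $\alpha\in[0,1)$ is a codegree Tur\'an density. Conjecture~\ref{conj:MZ} was established by Lin and Zhou~\cite{LZa} for $k\ge4$, and by Gao, Pikhurko, Rong and Sun~\cite{GPRSb} for $k=3$. The latter authors had earlier realised every rational number in $[0,1)$ by a finite family~\cite{GPRSa}. For a fraction with denominator $D$, their forbidden $k$-graphs have more than $D^2$ vertices. Most recently, Xiao and Yang~\cite{XY} showed that the densities of single $k$-graphs are dense in $[0,1)$ for $k\ge5$.

Write $\cF[m]$ for the set of members of $\cF$ with at most $m$ vertices. The numbers $\gamma(\cF[m])$ decrease to $\gamma(\cF)$; see~\cite[Corollary~2.5]{LM14}. Conjecture~\ref{conj:MZ} thus concerns approximations of $\alpha$ from above by finite families, and the results just mentioned leave open how good these approximations can be. Our main theorem gives the optimal rate. Put
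\[
\eps_c(m):=2^{-2^{c\binom mk}}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$, $\alpha\in(0,1)$ and $0<c<1$. There is an infinite family $\cF$ of $k$-graphs such that $\gamma(\cF)=\alpha$ and, for all sufficiently large $m$,
\[
\alpha<\gamma(\cF[m])\le\alpha+\eps_c(m).
\]
\end{theorem}

Every finite subfamily of $\cF$ lies in some $\cF[m]$. Hence Theorem~\ref{thm:main} contains Conjecture~\ref{conj:MZ} for all $k\ge3$ and $\alpha>0$. Our proof is self-contained. Neither the rate nor the range of $\alpha$ can be improved, in the following sense.

\begin{proposition}\label{prop:sharp}
Let $k\ge3$.
\begin{enumerate}[label=(\roman*)]
\item For almost every $\alpha\in(0,1)$ and every family $\cF$ of $k$-graphs with $\gamma(\cF)=\alpha$, there is $c<1$ such that $\gamma(\cF[m])>\alpha+\eps_c(m)$ for all large $m$.
\item For $\alpha=0$, the conclusion of Theorem~\ref{thm:main} fails for every $c>0$.
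\end{enumerate}
\end{proposition}

Part (i) is a counting argument. Part (ii) follows from a recent construction of Lin and Zhou~\cite{LZb}.

Our second result concerns exact values. Let $\Gamma_k(m)$ be the set of codegree Tur\'an densities of families of $k$-graphs with at most $m$ vertices.

\begin{theorem}\label{thm:rational}
Let $k\ge3$, $0<\delta<1/2$ and $0<c<1$. For all sufficiently large $m$, the set $\Gamma_k(m)$ contains every rational number in $[\delta,1-\delta]$ whose denominator is at most $2^{2^{c\binom mk}}$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $k\ge3$ and $0<\delta<1/2$.
\begin{enumerate}[label=(\roman*)]
\item The set $\Gamma_k(m)$ has $2^{2^{(1+o(1))\binom mk}}$ elements. The longest subinterval of $[\delta,1-\delta]$ avoiding it has length $2^{-2^{(1+o(1))\binom mk}}$.
\item Every fraction in $[\delta,1-\delta]$ with denominator at most $D$ is the density of a family of $k$-graphs on at most $(1+o(1))(k!\log_2\log_2D)^{1/k}$ vertices. For all but a vanishing proportion of these fractions, this bound is asymptotically tight.
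\end{enumerate}
\end{corollary}

As in~\cite{LZa,GPRSb}, we build a host and forbid everything that does not fit into it. The outer layer of our host is the cyclic construction of Mubayi and Zhao~\cite{MZ07}. It is thinned by a random colouring of pairs, a device that goes back in this area to Czygrinow and Nagle~\cite{CN01}. Two further ingredients give the rate. The first is a chain of neighbourhoods in which each bounded group of constraints halves the possible excess of the codegree over $\alpha$. The second is a system of addresses, which lets a $k$-graph on $m$ vertices point to any one of $2^{c\binom mk}$ such constraints. The two ingredients support each other: the constraints already reached leave so little slack that the next addresses must occur.

The host is defined in Section~\ref{sec:construction}, where we also prove the lower bound on its codegree. Section~\ref{sec:upper} contains the upper bound. The results stated above are deduced in Section~\ref{sec:main}.

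We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Lebesgue measure is denoted by $\mu$.

\section{A template of prescribed codegree}\label{sec:construction}

Theorems~\ref{thm:main} and~\ref{thm:rational} will both follow from the next statement.

\begin{theorem}\label{thm:local}
Let $k\ge3$, $\alpha\in(0,1)$ and $0<c<1$. There are an open interval $I\ni\alpha$ and an integer $m_0$ such that, for each $\beta\in I$, some family $\cG_\beta$ of $k$-graphs has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\coex(n,\cG_\beta)\ge\beta n-n^{2/3}$ for all $n\ge m_0$.
\item $\gamma(\cG_\beta[m])\le\beta+\eps_c(m)$ for all $m\ge m_0$.
\item If $m\ge m_0$ and $\beta$ is rational with denominator at most $1/\eps_c(m)$, then $\gamma(\cG_\beta[m])=\beta$.
\end{enumerate}
\end{theorem}

Fix an integer $t\ge k$ with
\[
\tau:=\prod_{j=1}^{k-1}(1-j/t)>c.
\]
We choose large integers $q,K,K_*,\Lambda,a,u$ in this order, then a small $\eta_0\in(0,1/u]$, and finally $m_0$. Put $I:=(\alpha-\eta_0,\alpha+\eta_0)$ and fix $\beta\in I$. None of these parameters depends on $\beta$. Constants implicit in $O(\cdot)$ may depend on the parameters preceding $a$, but not on $a$.

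\subsection{Parts and cells}

We take $a$ so that there are positive integers $b,a',b'$ with
\[
\frac{b'}{a'}\le\alpha<\frac ba,\qquad a'b-ab'=1,\qquad a'\ge2.
\]
Consecutive Farey fractions of large order give such integers with $a$ arbitrarily large. Note that $b/a-\alpha\le1/(2a)$.

Split $\Omega:=[0,1)$ into \emph{parts} $V_i:=[i/a,(i+1)/a)$, indexed by $i\in\mathbb Z_a$, and put $Y:=V_0$. Write $i\to j$ if $j-i\in\{1,\dots,b\}$ modulo $a$. For $j\ne0$, cut $V_j$ into two intervals $V_j^\circ$ and $V_j^*$, the second of length $b/a-\alpha-2/u$. These intervals and $Y$ are the \emph{pieces}. Let
\[
A_i:=(V_{i+1}\cup\dots\cup V_{i+b})\setminus V_j^*,
\]
where $j=i+b$ if $i+b\neq0$, and $j=i+b-1$ otherwise. Thus $\mu(A_i)=\alpha+2/u$.

We next divide $Y$ into countably many \emph{cells}, each of which has a \emph{stage} $s\ge1$. For $i\ge1$, let $\mathcal E_i$ be the family of $(k-1)$-sets $e\subseteq[i-1]$ such that the elements of $e\cup\{i\}$ are distinct modulo $t$. Let $\mathcal L_i$ consist of all subfamilies of $\mathcal E_i$ of size $\lfloor|\mathcal E_i|/2\rfloor$. There are two kinds of cells.
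\begin{itemize}
\item For each $\ell\in\mathcal L_s$ there is a \emph{label cell} $\langle s,\ell\rangle$ of stage $s$. Each of the stages $1,\dots,k-2$ has just one label cell; these cells are the \emph{markers}.
\item For each $h\in[2k-2]$, and each choice of $\ell_i\in\mathcal L_i$ for all $i\le s$ with $i\equiv h\pmod{k-1}$, there is an \emph{anchor cell} of stage $s$ and \emph{index} $h$. We call $\ell_i$ its $i$th \emph{digit}.
\end{itemize}
A \emph{region} is the union of all label cells of one stage, or of all anchor cells of one stage and one index. A \emph{digit class} is the union of those anchor cells in a region that have a given $i$th digit. Regions, digit classes and label cells are the \emph{coarse targets}. A \emph{target} is a coarse target or an anchor cell.

Give each part other than $Y$, and each marker, a colour of its own. Colour the other label cells by their stage modulo $t$, and the anchor cells by their index, using new colours each time. Points inherit these colours. Let $\chi$ be the total number of colours. A \emph{label tuple} is a set of $k-1$ label cells of distinct colours, and its stage is the largest stage of its cells.

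Put $N_s:=|\mathcal L_1|\cdots|\mathcal L_s|$. Let $P_s$ be the number of coarse targets and label tuples of stage at most $s$. Since $\log_2|\mathcal L_i|=(\tau+o(1))\binom i{k-1}$, we have
\begin{equation}\label{eq:counts}
\log_2N_s=(\tau+o(1))\binom sk,\qquad P_s=2^{\Theta(s^{k-1})},
\end{equation}
and there are $N_s^{1/(k-1)+o(1)}$ cells of stage at most $s$.

Make each cell of stage $s$ an interval of length $\mu_s:=\zeta a^{-1}2^{-\Lambda s^{k+1}}$, where $\zeta$ is chosen so that the cells partition $Y$. Let $Y_{>s}$ be the union of the cells of stage greater than $s$. Stage $s'$ has $2^{O(s'^k)}$ cells, and $s'^{k+1}-s^{k+1}\ge s'^k$ for $s'>s$. As $\Lambda$ is large, it follows that
\begin{equation}\label{eq:tail}
\mu(Y_{>s})\le\frac{\mu_s}{8P_s}\qquad(s\ge1).
\end{equation}

We define a $k$-graph $J$ on the set of cells. Its first two types of edges are as follows.
\begin{enumerate}[label=(J\arabic*)]
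\item\label{J1} A label cell $\langle i,\ell\rangle$, together with any $k-1$ label cells whose set of stages belongs to $\ell$.
\item\label{J2} An anchor cell with $i$th digit $\ell$, where $i\ge k-1$, together with $\langle i,\ell\rangle$ and the $k-2$ markers.
\end{enumerate}
In each case we call the first named cell the \emph{head} of the edge. For a label tuple $e$, let $Z(e)$ be the union of the cells that extend $e$ to an edge of one of these two types. The complement of $Z(e)$ in $Y\setminus Y_{>s}$ is a disjoint union of coarse targets, and the same holds for the complement of a region.

An \emph{address} of stage $s$ is an element of $\mathcal L_1\times\dots\times\mathcal L_s$. It determines one anchor cell of stage $s$ for each index $h$. The cells with $h\le k-1$ form one \emph{slot} of the address, and those with $h\ge k$ form the other. Either slot determines the address.

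Using a Gray code at each stage, list all addresses as $\lambda_1,\lambda_2,\dots$, in order of stage, so that each arises from the previous one by changing or appending a single entry. Let $\sigma(z)$ be the stage of $\lambda_z$. Then $\sigma(z)\le s$ whenever $z\le N_s$.

\subsection{Chains and tasks}

A \emph{row} is a measurable subset of $\Omega$ of measure $\beta$. A step function $F\colon\Omega\to\{0,\dots,h\}$ with integral $h\beta$ is the sum of the indicator functions of $h$ rows. To see this, take each interval on which $F$ has a constant value $i$, cut it into $h$ equal subintervals indexed by $\mathbb Z_h$, and put the $j$th subinterval into the rows $j+1,\dots,j+i$. We call these \emph{the rows of $F$}.

\begin{construction}[Chains]
Put $w:=1-1/a$. Let $S_0\subseteq\Omega\setminus Y$ be an interval, possibly empty, of length at most $1-\alpha/2$. Fix disjoint intervals $U_0,U_1\subseteq\Omega\setminus(Y\cup S_0)$ of length $1/q$, and integers $K_j\in\{K,K+1\}$ for $j\ge0$.

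Given $S_j$, choose an integer $p_j$ and an initial segment $S_{j+1}$ of $U_{(j+1)\bmod2}$, of length less than $w/q$, such that
\begin{equation}\label{eq:link}
p_jw+2q\mu(S_j)-q\mu(S_{j+1})=K_j\beta.
\end{equation}
\emph{Link $j$} of the \emph{chain of $S_0$} consists of the $K_j$ rows of
\[
F_j:=p_j\one_{\Omega\setminus Y}+2q\one_{S_j}-q\one_{S_{j+1}}.
\]
\end{construction}

Here $|p_j-K\beta|\le3q$, so $q\le p_j\le K-2q$ and the rows are well defined. They are disjoint from $Y$. Also, $S_j\cap S_{j+1}=\varnothing$.

In the same way, choose an integer $p_*$ and an interval $S_*\subseteq\Omega\setminus Y$ of length less than $1/q$ such that
\[
F_*:=p_*+q(K+1)\one_Y-q\one_{S_*}
\]
has integral $K_*\beta$. As $K_*$ is large, $F_*$ takes values in $\{0,\dots,K_*\}$.

The chains of $S_*$ and of $\varnothing$ are the \emph{first} and the \emph{second main chain}. We always take $K_j=K$, except in the main chains for rational $\beta$, where we use the next lemma.

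\begin{lemma}\label{lem:periodic}
Suppose that $\beta$ is rational with denominator $D$. In each main chain, the $K_j$ can be chosen so that $S_i=S_j$ for some $1\le i<j\le\lceil\log_2D\rceil+2a$.
\end{lemma}

\begin{proof}
Put $x_j:=q\mu(S_j)/w$, $\vartheta:=\beta/w$ and $\mathbb A:=\frac1{a-1}\mathbb Z$. Note that $D\vartheta\in\mathbb A$. We have $x_0\in n_0\vartheta+\mathbb A$, with $n_0=-K_*$ in the first main chain and $n_0=0$ in the second. By~\eqref{eq:link}, $x_j\in n_j\vartheta+\mathbb A$, where $n_{j+1}=2n_j-K_j$.

Let $L:=\lceil\log_2D\rceil$. As $K_0,\dots,K_{L-1}$ vary, $n_L$ runs through $2^L$ consecutive integers. Choose them so that $n_L\equiv K\pmod D$, and put $K_j=K$ for $j\ge L$. Then $x_j\in(K\vartheta+\mathbb A)\cap[0,1)$ for all $j\ge L$, and this set has $a-1$ elements. Hence two indices of equal parity in $[L,L+2a]$ give the same value of $x_j$, and so the same set $S_j$.
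\end{proof}

For $0\le\xi\le1/a$, let $E_\xi:=[1/a+\beta-\xi,1)$. For measurable $X\subseteq Y$, define the row
\[
R(X):=X\cup\bigl(\Omega\setminus(Y\cup E_{\mu(X)})\bigr).
\]
A number $\xi$ \emph{occurs by stage $s$} if it equals $\mu(X)$ for a target $X$, or $\mu(Z(e))$ for a label tuple $e$, of stage at most $s$. At most $P_s$ numbers occur by stage $s$. Enumerate all numbers that occur as $\xi_1,\xi_2,\dots$, in order of first occurrence.

Form the following seven lists of rows.
\begin{enumerate}
\item The links of the first main chain, in order.
\item The links of the second main chain, in order.
\item Link $j$ of the chain of $E_{\xi_i}$, for all $i$ and $j$, in order of $i+j$.
\item Link $j$ of the chain of each piece other than $Y$, in order of $j$.
\item The rows $R(X)$ for regions $X$, in order of stage.
\item The rows $R(X)$ for digit classes and label cells $X$, in order of stage.
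\item The rows $R(X)$ for anchor cells $X$, in order of stage.
\end{enumerate}
Take one row from each list in turn, and repeat, to obtain a single sequence $R_1,R_2,\dots$ of \emph{tasks}. Put $z_0:=\lfloor\sqrt a\rfloor$.

Let $\eta_s:=\mu_s/(40P_s^2)$, and let $L_s$ be the least integer with $(K+1)2^{-L_s}\le\eta_s$. The \emph{light tasks for stage $s$} are:
\begin{itemize}
\item the rows in links $0,\dots,L_s$ of the first main chain, and of the chain of each $E_\xi$ with $\xi$ occurring by stage $s$;
\item the rows $R(X)$ for coarse targets $X$ of stage at most $s$.
\end{itemize}
The \emph{heavy tasks for stage $s$} are the rows $R(X)$ for anchor cells $X$ of stage at most $s$.

\begin{lemma}\label{lem:timing}
If $R_z$ is light for stage $s$, then $z=O((P_s+\log a)^2)$. If it is heavy for stage $s$, then $z\le N_s^{1/(k-1)+o(1)}$. In either case, $z>z_0$ implies $\sigma(z)<s$.
\end{lemma}

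\begin{proof}
The bounds on $z$ follow from the order of the lists, since $L_s=O(s^{k+1}+\log a)=O(P_s+\log a)$.

Suppose that $z>z_0$. As $a$ is large, these bounds force $s$ to be large. In the light case they also force $P_s\ge\log a$, so that $z=2^{O(s^{k-1})}$. In both cases~\eqref{eq:counts} gives $z\le N_{s-1}$.
\end{proof}

\subsection{The template}

We now assign each row to $k-1$ parts or cells.

The \emph{base rows} are the rows of $F_*$ and the tasks $R_1,\dots,R_{z_0}$. To each base row $R$ we assign a \emph{block} of $k-1$ parts other than $Y$, with no part used twice. Each part of the block is either contained in $R$ or disjoint from $R$. Moreover, the block includes parts $V_i\subseteq R$ and $V_j\subseteq\Omega\setminus R$ such that
\begin{equation}\label{eq:block}
V_j\subseteq A_i\qquad\text{and}\qquad V_i\cap A_j=\varnothing.
\end{equation}
We call this arc $i\to j$ \emph{exempt}. Distinct exempt arcs have no common end.

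The blocks can be chosen greedily. The set $R\setminus Y$ is a union of $O(1)$ intervals, so only $O(\sqrt a)$ parts are split by $R$ or already used. Among the other parts, some $V_i$ inside $R$ is directly followed, in cyclic order, by some $V_j$ outside $R$. Then $j$ is only $O(\sqrt a)$ steps after $i$, which gives~\eqref{eq:block}.

For $z>z_0$, the task $R_z$ is \emph{carried} by one of the two slots of $\lambda_z$. If $R_z=R(X)$ and $X$ consists of anchor cells of index $h$, we use the slot that has no cell of index $h$. Otherwise we use the first slot. The last type of edge of $J$ is as follows.
\begin{enumerate}[label=(J\arabic*),start=3]
\item\label{J3} The slot carrying a task $R(X)$, together with any cell contained in $X$.
\end{enumerate}

Every edge of $J$ has $k$ distinct colours. An edge of type~\ref{J3} has at most one label cell, so the neighbourhood in $J$ of a label tuple $e$ has union $Z(e)$. By Lemma~\ref{lem:timing}, the last cell of an edge of type~\ref{J3} has a later stage than its slot. Hence such an edge contains only one slot, and edges of the other types contain none. So the neighbourhood of the slot carrying $R_z$ has union $R_z\cap Y$.

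\begin{construction}[$T$ and $\cG_\beta$]
A \emph{tuple} is a multiset of $k-1$ points of $\Omega$. The following tuples $e$ are \emph{active}, and each has a prescribed set $\rho(e)$.
\begin{enumerate}[label=(T\arabic*)]
\item If $e$ is monochromatic and lies in $V_i$, then $\rho(e)=A_i$.
\item If $e$ is a transversal of the block of a base row $R$, then $\rho(e)=R$.
\item If $e$ is a transversal of the slot carrying $R_z$, then $\rho(e)=R_z$.
\item If $e$ is a transversal of a label tuple $f$, then $\rho(e)=R(Z(f))$.
\end{enumerate}
A multiset of $k$ points of $Y$ is an edge of the \emph{template} $T$ if its cells form an edge of $J$. Any other multiset of $k$ points is an edge of $T$ if, for each active tuple $e$ in it, the remaining point lies in $\rho(e)$.

A \emph{representation} of a $k$-graph $F$ is a map $V(F)\to\Omega$ with two properties.
\begin{enumerate}[label=(R\arabic*)]
\item Every edge of $F$ is mapped to an edge of $T$.
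\item\label{R2} Suppose that $ku$ vertices are mapped to points of one colour in $V_i$, and that a vertex mapped to $V_j$ forms an edge with every $k-1$ of them. Then $i\to j$ is an exempt arc.
\end{enumerate}
Let $\cG_\beta$ be the family of all finite $k$-graphs that have no representation.
\end{construction}

The restriction of a representation to a subgraph is again a representation. Edgeless $k$-graphs have representations, so every member of $\cG_\beta$ has an edge.

\subsection{The lower bound}

\begin{lemma}\label{lem:nbhd}
The neighbourhood in $T$ of an active tuple $e$ is exactly $\rho(e)$. If an edge of $T$ contains a monochromatic tuple and another active tuple, then $k=3$ and the edge has type $V_iV_iV_j$ for an exempt arc $i\to j$.
\end{lemma}

\begin{proof}
For multisets inside $Y$, both statements follow from the remarks after~\ref{J3}. Consider a multiset of $k$ points, not inside $Y$, in which deleting either of two points leaves an active tuple. We check that the two tuples impose the same condition.

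They share $k-2\ge1$ points. Every active tuple lies inside $Y$ or is disjoint from $Y$, so both tuples are of type (T1) or (T2).
\begin{itemize}
\item If both are of type (T1), then all $k$ points lie in one part, and both conditions fail.
\item If both are of type (T2), then they belong to the same block and the two deleted points lie in the same part. This part is inside or outside the base row, so the conditions agree.
\item Otherwise the shared points lie both in a single part and in distinct parts, so $k=3$. The multiset then has type $V_iV_iV_j$ or $V_iV_jV_j$, where $i\to j$ is exempt. By~\eqref{eq:block}, both conditions hold in the first case and both fail in the second.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
For each $v\in[n]$, choose a point $\omega_v\in\Omega$ and a map $c_v\colon[n]\to[u]$, all uniformly and independently. Start with the $k$-sets whose points form an edge of $T$. Delete an edge $e\cup\{v\}$ if all of the following hold: the points of $e$ are monochromatic, the arc from their part to the part of $\omega_v$ is not exempt, and $c_v$ is constant on $e$. By the pigeonhole principle, $v\mapsto\omega_v$ is a representation of the resulting $k$-graph. This $k$-graph is therefore $\cG_\beta$-free.

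Fix a $(k-1)$-set $e$ and condition on its points. We claim that each $v\notin e$ is a neighbour of $e$ on an event of probability at least $\beta$ that depends only on $(\omega_v,c_v)$.
\begin{itemize}
\item If $e$ is monochromatic, then Lemma~\ref{lem:nbhd} gives probability at least $(1-1/u)(\alpha+2/u)\ge\alpha+1/u\ge\beta$.
\item If $e$ is active of another type, then no edge containing $e$ is deleted, and the probability is $\beta$.
\item If $e$ is not active, then it suffices that $\omega_v$ avoids $Y$ and all parts and blocks met by $e$. This has probability at least $1-k^2/a\ge\beta$.
\end{itemize}
Hoeffding's inequality and a union bound over $e$ finish the proof.
\end{proof}

\section{The upper bound}\label{sec:upper}

Throughout this section, $m\ge m_0$ and $n$ is sufficiently large in terms of $m$. We fix an $n$-vertex $\cG_\beta[m]$-free $k$-graph $G$ with
\[
d:=\delta_{k-1}(G)/n\ge\beta.
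\]
Thus every subgraph of $G$ on at most $m$ vertices has a representation. We write $N(e):=N_G(e)$ and $\nu(B):=|B|/n$ for $B\subseteq V(G)$.

\subsection{Frames}\label{sec:frames}

An \emph{$M$-frame} is a list of vertices $f_i$, $i\in\mathbb Z_a\setminus\{0\}$, with the following property. For every set $Q$ of at most $M$ vertices, the subgraph induced by $Q$ and the $f_i$ has a representation that maps each $f_i$ into $V_i$. We call such a representation an \emph{admissible map of $Q$}.

In Sections~\ref{sec:frames} and~\ref{sec:reading} we assume that $G$ has a fixed $M$-frame, where $M\le m$ is large in terms of $a$ and $u$. Terms $o(1)$ refer to $M\to\infty$ and are uniform in $\beta$.

A set $Q$ \emph{locates} a vertex $v$ in $X\subseteq\Omega$ if every admissible map of $Q\cup\{v\}$ sends $v$ into $X$. Let $[X]_r$ be the set of vertices located in $X$ by some set of size at most $r$. By the definition of a frame,
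\begin{equation}\label{eq:disjoint}
[X]_r\cap[X']_{r'}=\varnothing\qquad\text{if }X\cap X'=\varnothing\text{ and }r+r'<M.
\end{equation}
A $(k-1)$-set $e$ \emph{tests} a set $R$ with \emph{support} $Q$ if $Q$ locates every vertex of $N(e)$ in $R$. By Lemma~\ref{lem:nbhd}, each base row is tested, with empty support, by the frame vertices of its block.

Suppose that the rows of link $j$ of a chain are tested by given $(k-1)$-sets. The support of the link is the union of their supports. Let $c_j(v)$ count the rows of the link whose testing set has $v$ as a neighbour. Define
\[
\widehat S_j:=\{v:c_j(v)>p_j\},\qquad \Delta_j:=\mu(S_j)-\nu(\widehat S_j),\qquad \Delta:=\mu(Y)-\nu([Y]_0).
\]
Every admissible map $\phi$ of $v$ and the support of the link satisfies $c_j(v)\le F_j(\phi(v))$. Hence the support locates each vertex of $\widehat S_j$ in $S_j$.

We say that a chain is \emph{read up to $L$} if links $0,\dots,L$ are tested and any two consecutive ones have fewer than $M$ vertices in the union of their supports.

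\begin{lemma}\label{lem:chain}
Let $L\ge1$, and suppose that the first main chain is read up to $L$. Then $\Delta\le2^{-L}$, and every chain that is read up to $L$ satisfies
\[
\Delta_0+(d-\beta)\le(K+1)2^{-L}.
\]
\end{lemma}

\begin{proof}
Consider tested links $j$ and $j'$ of one chain such that $S_{j'}=S_{j+1}$ and the union of their supports has fewer than $M$ vertices. We claim that
\[
c_j\le p_j\one_{V(G)\setminus[Y]_0}+2q\one_{\widehat S_j}-q\one_{\widehat S_{j'}}.
\]
Given a vertex $v$, take an admissible map $\phi$ of $v$ and both supports. If $v\in[Y]_0$, then $\phi(v)\in Y$, so $c_j(v)=c_{j'}(v)=0$ and both sides vanish. If $v\in\widehat S_{j'}$, then $\phi(v)\in S_{j+1}$ and $c_j(v)\le p_j-q$. In all other cases the claim follows from $F_j\le p_j+2q$ and the definition of $\widehat S_j$.

The average of $c_j$ over $V(G)$ is at least $K_jd$. Subtracting~\eqref{eq:link}, we get
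\[
K_j(d-\beta)\le p_j\Delta-2q\Delta_j+q\Delta_{j'}.
\]
Since $K_j\ge2q$ and $0\le p_j\le K$, this gives
\begin{equation}\label{eq:halve}
\Delta_j+(d-\beta)\le\frac12\Delta_{j'}+\frac K{2q}\Delta^+.
\end{equation}
Apply~\eqref{eq:halve} with $j'=j+1$ for $j=0,\dots,L-1$. As $d\ge\beta$ and $\Delta_L\le1$, we obtain
\begin{equation}\label{eq:iterate}
\Delta_0+(d-\beta)\le2^{-L}+K\Delta^+.
\end{equation}

It remains to bound $\Delta$. Let $c_*(v)$ count the rows of $F_*$ whose testing set has $v$ as a neighbour. These rows are tested with empty support, so $c_*(v)>p_*$ implies $v\in[Y]_0$. With $\widehat S_0$ taken from the first main chain, the argument above gives
\[
c_*\le p_*+q(K+1)\one_{[Y]_0}-q\one_{\widehat S_0}.
\]
Averaging yields $0\le K_*(d-\beta)\le-q(K+1)\Delta+q\Delta_0$. By~\eqref{eq:iterate}, $(K+1)\Delta\le2^{-L}+K\Delta^+$. Hence $\Delta\le2^{-L}$, and the lemma follows from~\eqref{eq:iterate}.
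\end{proof}

Fix $\theta$ with $(k-1)^{-1/k}<\theta<1$, and put
\[
r:=\lfloor M^{1-1/(2k)}\rfloor,\qquad r_1:=\lfloor\theta M\rfloor.
\]
Then $k(r+1)\le r_1$ and $r+r_1<M$.

\begin{lemma}\label{lem:force}
Let $e$ test a set $R$ with a support of size at most $r'$, where $r'\le r_1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $R=R(X)$, where $\mu(X)=\xi$. If $\Delta\le\eta$ and $\nu([E_\xi]_r)\ge\mu(E_\xi)-\eta$, then $\nu([X]_{r'}\cap[Y]_0)\ge\xi-2\eta$.
\item If $X_1,\dots,X_h$ are pairwise disjoint subsets of $\Omega\setminus R$, then
\[
\nu\bigl([R]_{r_1}\setminus N(e)\bigr)\le1-\beta-\sum_{i=1}^h\nu([X_i]_r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:disjoint}, both $N(e)$ and $[Y]_0$ avoid $[E_\xi]_r$. Therefore
\[
\nu(N(e)\cap[Y]_0)\ge\beta+(1/a-\eta)-(1-\mu(E_\xi)+\eta)=\xi-2\eta.
\]
The support of $e$ locates every vertex of this intersection in $R(X)\cap Y=X$.

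(ii) By~\eqref{eq:disjoint}, the sets $[X_i]_r$ are disjoint from each other and from $[R]_{r_1}$. The last set contains $N(e)$, and $\nu(N(e))\ge\beta$.
\end{proof}

\subsection{Reading the tasks}\label{sec:reading}

Put $s_0:=\lfloor M-M^{2/3}\rfloor$. The following proposition is the main step of the proof.

\begin{proposition}\label{prop:read}
All tasks $R_z$ with $z\le N_{s_0}$ can be tested so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The support of $R_z$ has size at most $\sigma(z)+O(\sigma(z)^{3/5})$. The supports of any $21a(K+1)$ consecutive tasks have a union of size less than $M$.
\item Every label cell $C$ of stage at most $s_0$ satisfies $\nu([C]_r)\ge\mu(C)/2$. If $f$ is a label tuple of stage at most $s_0$, and $e$ consists of one vertex of $[C]_r$ for each $C\in f$, then $\nu([Z(f)]_r\setminus N(e))\le\mu_{s_0}$.
\end{enumerate}
\end{proposition}

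\begin{proof}
We choose distinct vertices $v_C$ for the cells $C$ of stage at most $s_0$. We proceed stage by stage, taking label cells before anchor cells within each stage. Let $e_z$ be the set of frame vertices of the block of $R_z$ if $z\le z_0$. Otherwise let $e_z$ be the set of vertices $v_C$ with $C$ in the slot carrying $R_z$. We maintain three conditions.
\begin{enumerate}[label=(\alph*)]
\item\label{a} We have $v_C\in[Y]_0$. If $C$ is a label cell, then also $v_C\in[C]_r$.
\item\label{b} For every edge of type~\ref{J1} or~\ref{J2} with head $C$, the corresponding vertices form an edge of $G$.
\item\label{c} If $X$ is the region containing $C$ and $R_z$ is the task $R(X)$ from list 5, then $v_C\in N(e_z)$.
\end{enumerate}
By Lemma~\ref{lem:timing}, the set $e_z$ in~\ref{c} is defined before the stage of $C$ begins.

For $z>z_0$, with $s=\sigma(z)$ and $\lambda_z=(\ell_1,\dots,\ell_s)$, let $\mathcal Q_z$ consist of the following cells:
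\begin{itemize}
\item the label cells $\langle i,\ell_i\rangle$ for $i\in[s]$;
\item the cells of the slot carrying $R_z$;
\item all cells of stage at most $\min\{\sigma(14ks),s-1\}$.
\end{itemize}
Put $Q_z:=\{v_C:C\in\mathcal Q_z\}$.

\begin{claim}\label{cl:support}
Once stage $\sigma(z)$ is complete, $e_z$ tests $R_z$ with support $Q_z$.
\end{claim}

\begin{poc}
Let $\phi$ be an admissible map of $Q_z$. By Lemma~\ref{lem:nbhd}, it suffices to show that $\phi(v_C)\in C$ for every $C\in\mathcal Q_z$. We use induction on the order in which the cells were treated.

Let $X$ be the region containing $C$. There are $2k-1$ regions in each stage, so the task $R(X)$ has number at most $14ks$. It is therefore a base row, or it is carried by a slot of earlier stage whose cells all belong to $\mathcal Q_z$. By induction and~\ref{c}, we have $\phi(v_C)\in R(X)$. By~\ref{a}, it follows that $\phi(v_C)\in X$.

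Suppose that $C=\langle i,\ell\rangle$. Then $\phi(v_C)\in\langle i,\ell'\rangle$ for some $\ell'\in\mathcal L_i$. Each member of $\ell$ is the set of stages of some $k-1$ label cells in $\mathcal Q_z$. By~\ref{b} and induction, these cells form an edge of $J$ with $\langle i,\ell'\rangle$. This edge must have type~\ref{J1}, so the member also belongs to $\ell'$. Thus $\ell\subseteq\ell'$, and equality holds because the two families have the same size.

Suppose that $C$ is an anchor cell with $i$th digit $\ell$, where $i\ge k-1$. The markers and $\langle i,\ell\rangle$ belong to $\mathcal Q_z$. By~\ref{b} and induction, they form an edge of $J$ with the cell of $\phi(v_C)$. This edge must have type~\ref{J2}, so that cell also has $i$th digit $\ell$. Digits with $i\le k-2$ take only one value. Hence $\phi(v_C)\in C$.
\end{poc}

We now estimate the supports. If $s'=\sigma(14ks)$, then $N_{s'-1}<14ks$. By~\eqref{eq:counts}, there are only $s^{1/(k-1)+o(1)}=O(s^{3/5})$ cells of stage at most $s'$. This gives the first bound in (i). Each successive address introduces at most one new label cell. Thus the supports of $h$ consecutive tasks of stage at most $s_0$ have a union of size at most $s_0+O(s_0^{3/5})+kh$. For $h=21a(K+1)$, this is less than $M$.

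Let $s\le s_0$. By Lemma~\ref{lem:timing} and~\eqref{eq:counts}, each light task for stage $s$ has a support of size $O(M^{1-1/k})$. Any $2K+2$ of these supports therefore have a union of size at most $r$. Each heavy task for stage $s$ has a support of size at most $((k-1)^{-1/k}+o(1))M\le r_1$.

Now suppose that all stages before $s$ are complete. By Lemma~\ref{lem:timing} and Claim~\ref{cl:support}, all light and heavy tasks for stage $s$ are tested. Lemma~\ref{lem:chain} gives $\Delta\le\eta_s$, and also
\[
\nu([E_\xi]_r)\ge\mu(E_\xi)-\eta_s
\]
for every $\xi$ occurring by stage $s$. By Lemma~\ref{lem:force}(i), every target $X$ of stage at most $s$ satisfies
\begin{equation}\label{eq:target}
\nu([X]_{r'}\cap[Y]_0)\ge\mu(X)-2\eta_s,
\end{equation}
where $r'=r$ for a coarse target and $r'=r_1$ for an anchor cell.

Consider a $(k-1)$-set $e$ of one of the following two kinds.
\begin{itemize}
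\item It is the set $e_z$ that tests $R(X)$ for a region $X$ of stage at most $s$.
\item It consists of one vertex of $[C]_r$ for each cell $C$ of a label tuple $f$ of stage at most $s$. In this case put $X:=Z(f)$.
\end{itemize}
In both cases $e$ tests $R(X)$ with a support of size at most $k(r+1)\le r_1$. The complement of $R(X)$ has measure $1-\beta$. It is the disjoint union of $E_{\mu(X)}$, at most $P_s$ coarse targets of stage at most $s$, and a subset of $Y_{>s}$. Hence Lemma~\ref{lem:force}(ii), together with~\eqref{eq:tail} and~\eqref{eq:target}, gives
\begin{equation}\label{eq:full}
\nu\bigl([X]_{r_1}\setminus N(e)\bigr)\le(2P_s+1)\eta_s+\frac{\mu_s}{8P_s}\le\frac{\mu_s}{4P_s}.
\end{equation}

Let $C$ be a cell of stage $s$. By~\eqref{eq:target}, there are at least $\mu_sn/2$ vertices of $[C]_{r_1}$ that satisfy~\ref{a}. Conditions~\ref{b} and~\ref{c} ask for adjacency to at most $P_s$ sets $e$ of the two kinds above, each with $C\subseteq X$. By~\eqref{eq:full}, at least $\mu_sn/4$ candidates satisfy all three conditions. As $n$ is large, one of them is still unused, and we take it as $v_C$.

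This completes the induction and proves (i). Part (ii) follows from~\eqref{eq:target} and~\eqref{eq:full} with $s=s_0$.
\end{proof}

\subsection{Finding a frame}

We first find an $M$-frame for a constant $M$, and then use it to obtain one with $M$ close to $m$. Put $\epsilon:=\binom{ku}{k-1}^{-1}\le1/u$. For nonnegative weights $(x_h)_{h\in\mathbb Z_a}$, define
\[
W_j:=\sum_{h:\,j\to h}x_h,\qquad W_j':=W_j-\epsilon\sum_{\substack{h:\,j\to h\\ \text{not exempt}}}x_h.
\]
The next lemma refines the argument with B\'ezout's identity in~\cite[Section~2]{GPRSa}.

\begin{lemma}\label{lem:weights}
Let $\varnothing\ne H\subseteq\mathbb Z_a$. Suppose that nonnegative weights vanish outside $H$, have sum at most $1$, and satisfy $W_j'\ge b'/a'-2\eta_0$ for all $j\in H$. Then $H=\mathbb Z_a$.
\end{lemma}

\begin{proof}
There are finitely many choices for $H$ and for the set of exempt arcs, and $\eta_0$ is small. By compactness, it suffices to prove the lemma with $W'_j\ge b'/a'$ in the hypothesis. We may assume that $H$ is the support of the weights.

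For $j\in\mathbb Z_a$, let $\bar j$ be the last element of $H$ at or before $j$ in cyclic order. Every out-neighbour of $\bar j$ in $H$ is an out-neighbour of $j$. Hence
\begin{equation}\label{eq:windows}
W_j\ge W_{\bar j}\ge W'_{\bar j}\ge b'/a'.
\end{equation}

Suppose that $x_{j+1}=0$ for some $j$. Since $a'b=ab'+1$, we have
\[
\sum_{i=0}^{a'-1}W_{j+ib}=x_{j+1}+b'\sum_hx_h\le b'.
\]
As $a'\ge2$, equality holds throughout~\eqref{eq:windows} at both $j$ and $j+b$. Equality at $j$ means that $j$ has exactly one out-neighbour $g$ in $H$, and that the arc $\bar j\to g$ is exempt. Thus $\overline{j+b}=g$. No exempt arc starts at $g$, so $W_g'=(1-\epsilon)W_g<W_g$. This contradicts equality at $j+b$.
\end{proof}

In the next proof we eliminate finitely many possible colourings of a bounded set. A similar elimination is used for ordinary Tur\'an densities in~\cite{LLb}.

\begin{lemma}\label{lem:small-frame}
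For every $M$, if $m$ is sufficiently large in terms of $M$, $a$ and $u$, then $G$ has an $M$-frame.
\end{lemma}

\begin{proof}
Let $B_0$ be any set of $ku\chi$ vertices. Given $B_i$, classify the vertices outside $B_i$ according to which $(k-1)$-subsets of $B_i$ they extend to an edge. Call a class \emph{large} if it has at least $ku\chi$ vertices. Obtain $B_{i+1}$ from $B_i$ by adding $ku\chi$ vertices from each large class. The size of $B:=B_a$ is bounded in terms of $k$, $t$, $a$ and $u$.

We claim that every representation $\phi$ of $G[B]$ meets every part. Let $H_i$ be the set of $j$ such that some $ku$ vertices of $B_i$ are mapped to points of one colour in $V_j$. These sets are nonempty and increasing, so $H_i=H_{i+1}=:H$ for some $i<a$. For each $j\in H$, fix a set $X_j\subseteq B_i$ of $ku$ such vertices.

Each large class used to form $B_{i+1}$ has $ku$ vertices in $B_{i+1}$ that are mapped to points of one colour. These points lie in some $V_h$ with $h\in H$. Assign the class to one such $h$, and let $x_h$ be the total $\nu$-measure of the classes assigned to $h$.

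A class assigned to $h$ can extend a $(k-1)$-subset of $X_j$ only if $j\to h$. By~\ref{R2}, it misses at least one such subset unless this arc is exempt. Averaging the codegrees of the $(k-1)$-subsets of $X_j$, and using that $n$ is large, we get
\[
W_j'\ge\beta-\eta_0\ge b'/a'-2\eta_0\qquad(j\in H).
\]
By Lemma~\ref{lem:weights}, $H=\mathbb Z_a$, which proves the claim.

Call a map $\psi\colon B\to\mathbb Z_a$ \emph{bad} if, for some set $Q_\psi$ of at most $M$ vertices, no representation of $G[B\cup Q_\psi]$ sends each $v\in B$ into $V_{\psi(v)}$. If all maps were bad, then $B$ together with all the sets $Q_\psi$ would induce a subgraph with no representation. This is impossible when $m\ge|B|+Ma^{|B|}$. So some $\psi$ is not bad. By the claim it is surjective, and any vertices $f_i\in\psi^{-1}(i)$ form an $M$-frame.
\end{proof}

\begin{lemma}\label{lem:large-frame}
The $k$-graph $G$ has an $(m-ak\chi-k)$-frame.
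\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:small-frame} with a large constant $M$. By Proposition~\ref{prop:read}(i), the first main chain and the chains of the pieces are read up to a length that tends to infinity with $M$. Moreover, link $0$ of each of them has a support of size at most $r$. Lemma~\ref{lem:chain} therefore gives
\begin{equation}\label{eq:pieces}
\nu([X]_r)\ge\mu(X)-o(1)\qquad\text{for every piece }X.
\end{equation}

Fix an edge $\{C_1,\dots,C_k\}$ of type~\ref{J1}. Put $B_0:=[C_1]_r$ and $B_j:=[V_j^\circ]_r$ for $j\ne0$. By~\eqref{eq:pieces} and Proposition~\ref{prop:read}(ii), all the sets $B_j$ and $[C_i]_r$ have measure at least a positive constant that is independent of $u$ and $M$.

Any $(k-1)$-subset $e$ of $B_i$ tests $A_i$ with a support of size at most $r_1$. The complement of $A_i$ is a union of pieces, so Lemma~\ref{lem:force}(ii) and~\eqref{eq:pieces} give
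\[
\nu([A_i]_r\setminus N(e))\le\mu(A_i)-\beta+o(1)\le3/u+o(1).
\]
If $i\to j$, then $B_j\subseteq[A_i]_r$. If $i\to0$, then also $[C_h]_r\subseteq[A_i]_r$ for all $h\in[k]$.

Choose $k\chi$ vertices from each $B_j$, forming a set $X_j$, and one vertex $y_h$ from each $[C_h]_r$, all uniformly and independently. The number of chosen vertices does not depend on $u$ or $M$, and both $u$ and $M$ are large. By the last estimate, Proposition~\ref{prop:read}(ii) and a union bound, some choice consists of distinct vertices with the following properties.
\begin{itemize}
\item If $i\to j$, then every $(k-1)$-subset of $X_i$ forms an edge with every vertex of $X_j$.
\item If $i\to0$, then every $(k-1)$-subset of $X_i$ forms an edge with every $y_h$.
\item The set $\{y_1,\dots,y_k\}$ is an edge.
\end{itemize}
Let $O$ be the set of the $ak\chi+k$ chosen vertices.

We claim that every representation $\phi$ of $G[O]$ maps each $X_j$ into $V_j$. Each $X_i$ has $k-1$ vertices that are mapped to points of one colour, say in $V_{g(i)}$. If $i\to j$, then $\phi(X_j)\subseteq A_{g(i)}$, so $g(i)\to g(j)$.

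For the weights $x_h:=|g^{-1}(h)|/a$, it follows that $W'_{g(i)}\ge(1-\epsilon)b/a>b'/a'$. By Lemma~\ref{lem:weights}, the map $g$ is surjective. Hence it is an automorphism of the digraph $(\mathbb Z_a,\to)$.

If a vertex of $X_j$ is mapped into $V_h$, then every in-neighbour of $g(j)$ is an in-neighbour of $h$. This forces $h=g(j)$. In the same way, all the $y_h$ are mapped into $V_{g(0)}$. The only part that contains an edge of $T$ is $Y$, so $g(0)=0$. Finally, since $b\le a-2$, the index $i+1$ is the only out-neighbour of $i$ that shares $b-1$ out-neighbours with $i$. Thus $g$ is the identity, which proves the claim.

For every set $Q$ with $|Q|\le m-|O|$, the subgraph $G[O\cup Q]$ has a representation. By the claim, any vertices $f_j\in X_j$, $j\ne0$, form the required frame.
\end{proof}

\subsection{Proof of the local theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii) and (iii)]
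Apply Proposition~\ref{prop:read} to the frame from Lemma~\ref{lem:large-frame}, so that $s_0=(1-o(1))m$. Both main chains are read up to
\[
L:=\lfloor N_{s_0}/(7K+7)\rfloor-1.
\]
By~\eqref{eq:counts}, $\log_2L=(\tau+o(1))\binom mk$, and $\tau>c$. In the second main chain we have $S_0=\varnothing$, so $\widehat S_0=\varnothing$ and $\Delta_0=0$. Lemma~\ref{lem:chain} now gives
\[
d-\beta\le(K+1)2^{-L}\le\eps_c(m).
\]
This holds for every sufficiently large $\cG_\beta[m]$-free $G$ with $d\ge\beta$, which proves (ii).

For (iii), let $\beta$ have denominator $D\le1/\eps_c(m)$. Then $\lceil\log_2D\rceil+2a\le L$. By Lemma~\ref{lem:periodic}, each main chain has $S_i=S_j$ for some $i<j\le L$ with $j-i\le2a$. By Proposition~\ref{prop:read}(i), the supports of links $j-1$ and $i$ have a union of size less than $M$. So~\eqref{eq:halve} also holds for this pair of links, and it can be iterated indefinitely along
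\[
0,1,\dots,j-1,\ i,\dots,j-1,\ i,\dots,j-1,\ \dots
\]
The proof of Lemma~\ref{lem:chain} then applies with $0$ in place of $2^{-L}$, and it gives $d\le\beta$. Hence $\gamma(\cG_\beta[m])\le\beta$. The reverse inequality follows from (i).
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I$ and $m_0$ from Theorem~\ref{thm:local}, and a strictly decreasing sequence $\beta_j\to\alpha$ in $I$. For each $m$ there are only finitely many families of $k$-graphs on at most $m$ vertices, up to isomorphism. After passing to a subsequence, we may therefore assume that $\cG_{\beta_j}[m]$ is eventually constant for every $m$. Let $\cF$ be the family for which $\cF[m]$ is this eventual value.

For $m\ge m_0$ and all large $j$, we have
\[
\alpha<\beta_j\le\gamma(\cG_{\beta_j}[m])=\gamma(\cF[m])\le\beta_j+\eps_c(m).
\]
Letting $j\to\infty$ gives the required bounds on $\gamma(\cF[m])$. It also shows that $\gamma(\cF)\le\alpha$.

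For $n\ge m_0$ and large $j$, we have $\cF[n]=\cG_{\beta_j}[n]$, and so
\[
\coex(n,\cF)=\coex(n,\cG_{\beta_j})\ge\alpha n-n^{2/3}.
\]
Thus $\gamma(\cF)=\alpha$. No finite subfamily has this density, so $\cF$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Cover $[\delta,1-\delta]$ by finitely many of the open intervals given by Theorem~\ref{thm:local}, and apply part (iii) of that theorem.
\end{proof}

The remaining statements rest on a simple observation. A $k$-graph with at least $m$ vertices is $\cF[m]$-free if and only if all its $m$-vertex induced subgraphs are $\cF$-free. Hence $\gamma(\cF[m])$ is determined by the set of $\cF$-free $k$-graphs on $[m]$. In particular,
\begin{equation}\label{eq:count}
|\Gamma_k(m)|\le2^{2^{\binom mk}}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:rational}, with $c$ arbitrarily close to $1$, gives the lower bound on $|\Gamma_k(m)|$, the upper bound on the gaps, and the first statement of (ii). The other two bounds in (i) follow from~\eqref{eq:count}.

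If $m\le(1-\epsilon)(k!\log_2\log_2D)^{1/k}$ for a fixed $\epsilon>0$, then~\eqref{eq:count} gives $|\Gamma_k(m)|=D^{o(1)}$. The interval $[\delta,1-\delta]$ contains $\Omega(D)$ fractions with denominator at most $D$, and the last statement follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Fix a $k$-graph $F$ with at least one edge. Its ordinary Tur\'an density is less than $1$, so the complete $k$-graph on $[m]$ contains $\Omega(m^k)$ edge-disjoint copies of $F$. An $F$-free $k$-graph omits an edge from each copy. Consequently, for some $c_0=c_0(F)<1$ and all large $m$, there are at most $2^{c_0\binom mk}$ $F$-free $k$-graphs on $[m]$. By the observation above, $\gamma(\cF[m])$ takes at most $1/\eps_{c_0}(m)$ values as $\cF$ ranges over the families containing $F$.

Fix $c\in(c_0,1)$. The set of points within distance $\eps_c(m)$ of one of these values has measure at most $2\eps_c(m)/\eps_{c_0}(m)$, which is summable over $m$. By the Borel--Cantelli lemma, almost every $\alpha$ belongs to only finitely many of these sets. There are countably many choices of $F$, and a family of density less than $1$ is nonempty. Since $\gamma(\cF[m])\ge\gamma(\cF)$, this proves (i).

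(ii) We use the following result of Lin and Zhou. It is the case $\ell=k-1$ of \cite[Theorems~1.6 and~1.7]{LZb}, with the explicit constant given by Lemma~2.2 and inequality~(2.1) of that paper. For every $m\ge k$ and all large $n$, there is an $n$-vertex $k$-graph of minimum codegree at least $2^{-2^{O(m^2)}}n$ in which every subgraph with at most $m$ vertices and at least one edge has codegree Tur\'an density zero.

If $\gamma(\cF[m])>0$, then no member of $\cF[m]$ has density zero. The $k$-graphs above are then $\cF[m]$-free, so $\gamma(\cF[m])\ge2^{-2^{O(m^2)}}$. As $k\ge3$, this exceeds $\eps_c(m)$ for every fixed $c>0$ and all large $m$.
\end{proof}

\end{document}
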